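\documentclass[prd,twocolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\eps}{\epsilon}
\newcommand{\nn}{\nonumber}
\newcommand{\eq}[1]{Eq.~(\ref{eq:#1})}
\newcommand{\bare}{{\rm bare}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\title{Origin and Resummation of Next-to-Leading-Power Threshold Logarithms\\ in the Lattice QCD Calculations of PDFs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi- and pseudo-PDF methods extract parton distribution functions (PDFs) from lattice QCD with Wilson coefficients $C_N$ that contain logarithms of the Mellin variable $N$. These threshold logarithms have so far been resummed at leading power in $1/N$. We extend the factorization and resummation to next-to-leading power for the non-singlet quark correlator. We show that hard loops enter the $1/N$ term only through the leading-power Sudakov coefficient, evaluated at a shifted momentum. As a consequence, the $1/N$ term of $\ln C_N$ contains at most $n$ logarithms at $n$ loops, and it is the same for the unpolarized, helicity and transversity PDFs. We resum its highest logarithms in closed form and calculate the next logarithm at two loops. This determines the three towers $\alpha_s^n\ln^{2n-k}N/N$, $k=1,2,3$, of $C_N$ to all orders. The resummed correction does not encounter the Landau pole at large $N$.
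\end{abstract}

\maketitle

\section{Introduction}

The large-$x$ behavior of parton distribution functions (PDFs) is difficult to measure, and it is a natural target for lattice QCD. In large-momentum effective theory~\cite{Ji:2013dva,Ji:2020ect} and in the pseudo-PDF approach~\cite{Radyushkin:2017cyf}, one calculates an equal-time quark correlator in a boosted hadron. At short distance this correlator is a series in the Mellin moments of the PDF, with Wilson coefficients $C_N$~\cite{Izubuchi:2018srq}. The non-singlet coefficients are known analytically at next-to-next-to-leading order (NNLO)~\cite{Li:2020xml,Chen:2020ody}, and as a series in the Ioffe time at N$^3$LO~\cite{Cheng:2024}.

At $n$ loops $C_N$ grows like $\ln^{2n}N$. Gao, Lee, Mukherjee, Shugert and Zhao identified the origin of these threshold logarithms and resummed them at next-to-leading logarithmic (NLL) accuracy~\cite{Gao:2021hxl}. Ji, Liu and Su then derived a factorization into a heavy-light Sudakov coefficient and a soft function, and gave both at two loops~\cite{Ji:2023pba}. That formula has been applied to the large-$x$ PDF in Ref.~\cite{Ji:2024hit}, and the Sudakov coefficient has recently been calculated at three loops~\cite{ThreeLoop}.

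All of these resummations are at leading power (LP): they omit the terms $\alpha_s^n\ln^kN/N$. Since lattice data are sensitive to moderate values of $N$~\cite{Gao:2021hxl}, such next-to-leading-power (NLP) terms are not strongly suppressed. To our knowledge, the only all-order study of them is by Liu and Su~\cite{Liu:2023onm}, who used bubble-chain diagrams to relate an NLP soft factor to the linear renormalon of the Sudakov coefficient.

More is known for cross sections. Moch and Vogt observed that the physical evolution kernels of deep inelastic scattering and the Drell-Yan (DY) process are single-logarithmic beyond LP, and conjectured that this holds to all orders~\cite{Moch:2009hr}. Related all-order proposals were made in Refs.~\cite{Grunberg:2009vs,Ajjath:2020ulr}. For DY, the highest NLP tower was resummed in Refs.~\cite{Beneke:2018gvs,Bahjat-Abbas:2019fqa}, and a bare factorization formula was derived in Ref.~\cite{Beneke:2019oqx}.

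In this work we derive the NLP factorization of the lattice correlator and use it to resum $C_N$ beyond LP. The general obstacle at NLP is that subleading operators bring new hard coefficients, whose convolutions diverge at the end points. We show that no new hard coefficient contributes here. The remaining collinear and soft contributions can then be constrained by the cancellation of poles in $d$ dimensions, a technique developed for other observables in Refs.~\cite{Vogt:2010cv,Beneke:2020ibj}. Our main results are the factorization formula in \eq{fact}, the representation of the $1/N$ term in \eq{r}, and its resummation in Eqs.~(\ref{eq:LL}) and (\ref{eq:r2}).

In Sec.~\ref{sec:origin} we identify the origin of the NLP logarithms. In Sec.~\ref{sec:resum} we resum them, expand the result to three loops and compare it with the DY process. Section~\ref{sec:app} gives the formulas needed in a lattice analysis, and we conclude in Sec.~\ref{sec:sum}.

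\section{Origin of threshold logarithms at next-to-leading power}
\label{sec:origin}

The $\overline{\rm MS}$ spatial correlator has the operator product expansion~\cite{Izubuchi:2018srq}
\begin{align}
\tilde h_\Gamma&=\frac{1}{N_\Gamma}\langle P|\bar\psi(b)W(b,0)\Gamma\psi(0)|P\rangle\nn\\
&=\sum_{N=0}^\infty\frac{(-i\lambda)^N}{N!}\,C_N\,a_N(\mu)+\ldots\,,
\end{align}
where $b^\mu=(0,0,0,z)$, $\lambda=zP^z$, $\Gamma=\gamma^t$ or $\gamma^z$, and $a_N=\int_{-1}^1dx\,x^Nq(x,\mu)$. The constant $N_\Gamma$ is chosen so that $C_N=1$ at tree level. We consider non-singlet flavor combinations and use
\begin{align}
a_s=\frac{\alpha_s}{2\pi}\,,\quad z_0=\frac{|z|e^{\gamma_E}}{2}\,,\quad \ell=\ln(Ne^{\gamma_E})\,.
\end{align}
The object of this paper is the function $r$ in
\begin{align}\label{eq:defr}
C_N=C_N^{\rm LP}\left[1+\frac{r}{N}+\ldots\right]\,.
\end{align}
At each order in $a_s$, both $C_N^{\rm LP}$ and $r$ are polynomials in $\ell$. The dots denote higher powers of $1/N$.

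To obtain $C_N$ we take an on-shell massless quark of momentum $p$ as the target and work in $d=4-2\eps$. With $\nu=-i\lambda=ip\cdot b$,
\begin{align}\label{eq:laplace}
\tilde h^\bare=\sum_N\frac{\nu^N}{N!}\,C_N^\bare=\int_{-1}^1dw\ e^{w\nu}\,{\cal C}^\bare(w)\,.
\end{align}
The $n$-loop term is $(-b^2)^{n\eps}$ times an entire function of $\nu$. We may therefore evaluate it at $b^\mu=-izv^\mu$ with $v^2=1$ and $z>0$~\cite{Braun:2020ymy,Ji:2023pba}. Then $\nu=z\,v\cdot p$ is positive, and $\nu\to\infty$ selects $w\to1$.

Let $n$ and $\bar n$ be light-like vectors with $n+\bar n=2v$ and $p=Qn/2$, so that $\nu=Qz/2$. The Wilson line is the propagator of a static field $h_v$. Inserting a complete set of states gives
\begin{align}
\tilde h^\bare&=e^{\nu}\sum_Xe^{-zE_X}\,\frac{\overline\cM_X\Gamma\cM_X}{\bar u\Gamma u}\,,\label{eq:spec}\\
\cM_X&=\langle X|\bar h_v\psi(0)|p\rangle\,.
\end{align}
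Here $X$ contains the static quark and any number of light partons, $E_X=v\cdot p_X$, and $u$ is the target spinor. The matrices $\gamma^z$ and $\gamma^t$ become $\Gamma\propto\slashed{\bar n}\pm\slashed n$. The factor $e^{-zE_X}$ forces all final-state partons to be soft.

We expand in $\delta=\nu^{-1/2}$ with three momentum regions,
\begin{align}
\mbox{hard:}&\quad(\bar n\cdot k,\,n\cdot k,\,k_\perp)\sim Q(1,1,1)\,,\nn\\
\mbox{collinear:}&\quad(\bar n\cdot k,\,n\cdot k,\,k_\perp)\sim Q(1,\delta^2,\delta)\,,\nn\\
\mbox{soft:}&\quad(\bar n\cdot k,\,n\cdot k,\,k_\perp)\sim Q(\delta^2,\delta^2,\delta^2)\,.
\end{align}
There is no outgoing collinear parton, and hence no spectator to pinch a Glauber exchange. As usual in factorization at subleading power~\cite{Beneke:2019oqx}, we take soft-collinear effective theory with these modes to reproduce the expansion order by order. Our all-order statements hold at this level of rigor.

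We use the label formulation~\cite{Bauer:2001yt}, in which the Lagrangian conserves the large momentum $Q$ at every order in $\delta$. The collinear quark field $\chi$, the collinear gluon field ${\cal B}_\perp$ and the collinear derivative $\partial_\perp$ each count as $\delta$. The soft derivative $D_s$ counts as $\delta^2$, and the soft quark field as $\delta^3$. We split the amplitude with the projectors $P_+=\slashed n\slashed{\bar n}/4$ and $P_-=1-P_+$. In \eq{spec}, the $\slashed{\bar n}$ term involves only $P_+\cM_X$, and the $\slashed n$ term only $P_-\cM_X$.

Two facts will be used repeatedly.

(i) Soft gluons decouple from the leading Lagrangian through $\chi=Y\chi^{(0)}$, where $Y$ is a soft Wilson line along $n$~\cite{Bauer:2001yt}. Without an insertion of the subleading Lagrangian, collinear loops depend only on $p$ and are scaleless. An operator then contributes only if its collinear part is a single quark field, with no $\partial_\perp$ or $n\cdot\partial$ acting on it.

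(ii) In massless perturbation theory the open quark line carries an even number of Dirac matrices. Consider such a product with one free transverse index, built from $n$ and $\bar n$ and acting on a spinor that is annihilated by $\slashed n$. It must be proportional to $\slashed{\bar n}\gamma_\perp^\mu$, and so it is annihilated by $P_+$.

Now we integrate out the hard modes from $\bar h_v\psi$. At leading order the only operator is $c_H(Q)\,\bar h_v\chi$, where $c_H$ is the bare heavy-light Sudakov coefficient. It is real for a time-like $v$.

At relative order $\delta$, an operator contains one ${\cal B}_\perp^\mu$ or one $\partial_\perp^\mu$. By (ii) it does not contribute to $P_+\cM_X$, whatever its coefficient function and whatever Lagrangian insertions accompany it. By (i) it contributes to $P_-\cM_X$ only together with an insertion, so $P_-\cM_X={\cal O}(\delta^2)$. The $\slashed n$ term in \eq{spec} is thus of order $1/\nu^2$ and can be dropped. A similar simplification occurs in the DY cross section~\cite{Beneke:2019oqx}.

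At relative order $\delta^2$, operators are needed only with the leading Lagrangian. By (i), the survivors consist of $\bar h_v$, one $\chi$ and one soft derivative. An operator with a soft quark field must also contain a collinear field to absorb $Q$, and is at least of order $\delta^3$. There are four ways to place the soft derivative:
\begin{itemize}
\item It acts on $\bar h_v$. The component along $v$ vanishes by the equation of motion. The other components are not generated, because the static Feynman rules do not depend on them.
\item It is $D_{s\perp}\chi$, which is removed by (ii).
\item It is $n\cdot D_s\chi=Yn\cdot\partial\chi^{(0)}$, which is removed by (i).
\item It is $\bar n\cdot D_s\chi$. The split of the collinear momentum into label and residual parts is arbitrary, so the label appears only as $Q+i\bar n\cdot D_s$~\cite{Manohar:2002fd,Larkoski:2014bxa}. The coefficient of $\bar h_v\,i\bar n\cdot D_s\chi$ is therefore $dc_H/dQ$.
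\end{itemize}
The last operator is a total derivative in the soft sector. Using $\bar n=2v-n$, $n\cdot D_sY=0$ and the static equation of motion,
\begin{align}
\bar h_v\,i\bar n\cdot D_sY=2iv\cdot\partial\,(\bar h_vY)\,.
\end{align}
Its matrix element is $-2E_X$ times the LP one. Through relative order $\delta^2$ we thus have
\begin{align}\label{eq:amp}
P_+\cM_X=c_H(Q-2E_X)\,\cM_X^{\rm cs}\,,
\end{align}
where $\cM_X^{\rm cs}$ is the matrix element of $\bar h_v\chi$ with all Lagrangian insertions. It contains only collinear and soft loops. For one emitted gluon, the shift of the argument is the derivative term of the Low-Burnett-Kroll theorem~\cite{Low:1958sn,Burnett:1967km}. Equation~(\ref{eq:amp}) holds for any number of soft partons.

The amplitude $\cM_X^{\rm cs}$ has no term of order $\delta$. Such an insertion either carries one transverse soft index and vanishes by (ii), or emits one soft quark and leaves a collinear state that $\chi$ cannot absorb. Hence
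\begin{align}\label{eq:cs}
\sum_Xe^{-zE_X}\frac{\overline\cM{}^{\rm cs}_X\Gamma\cM^{\rm cs}_X}{\bar u\Gamma u}
={\cal S}(z)\left[1+\frac{G}{\nu}+\ldots\right]\,,
\end{align}
where ${\cal S}$ is the bare LP soft function of Ref.~\cite{Ji:2023pba}.

The dependence of $G$ on $Q$ is very restricted. A collinear loop depends on $Q$ only through invariants $Q\,n\cdot k$ with soft momenta $k$, so it scales as $Q^{-\eps}$. It vanishes unless a soft momentum flows through it, which requires at least one soft loop or phase-space integral. Let $a_0=(4\pi e^{-\gamma_E})^\eps g_0^2/(8\pi^2)$ be the bare coupling and $\hat a=a_0z_0^{2\eps}$. Dimensional analysis then gives
\begin{align}\label{eq:form}
G=\sum_{n=1}^\infty\hat a^n\sum_{c=0}^{n-1}g_{n,c}(\eps)\,(Qz_0)^{-c\eps}\,,
\end{align}
where $c$ counts the collinear loops. Division by ${\cal S}$ in \eq{cs} preserves this form, because ${\cal S}$ does not depend on $Q$.

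We insert \eq{amp} into \eq{spec} and replace $E_X$ by $-\partial/\partial z$. With ${\cal H}=c_H^2$, the NLP factorization formula reads
\begin{align}\label{eq:fact}
\tilde h^\bare=e^\nu\,{\cal H}(Q)\,{\cal S}(z)\left[1+\frac{\hat\eta_H\hat\eta_S+G}{\nu}+\ldots\right]\,,
\end{align}
where
\begin{align}
\hat\eta_H=\frac{d\ln{\cal H}}{d\ln Q}\,,\qquad\hat\eta_S=\frac{d\ln{\cal S}}{d\ln z}\,.
\end{align}
All hard loops are contained in the LP function ${\cal H}$.

To pass to Mellin space, note from \eq{laplace} that a term $e^\nu\nu^{-\kappa}$ corresponds to $(1-w)^{\kappa-1}/\Gamma(\kappa)$. Its $N$-th moment is
\begin{align}\label{eq:mellin}
\frac{\Gamma(N+1)}{\Gamma(N+1+\kappa)}=N^{-\kappa}\left[1-\frac{\kappa(\kappa+1)}{2N}+\ldots\right]\,.
\end{align}
We therefore set $\nu=N$, so that $Qz_0=e^\ell$, and act with $1+(\partial_\ell-\partial_\ell^2)/(2N)$. The end point $w=-1$ does not contribute at this order. It requires the target to turn into a collinear antiquark by emitting two soft quarks, which costs $\delta^2$ in each amplitude. The result is
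\begin{align}\label{eq:rbare}
r^\bare=\hat\eta_H\hat\eta_S+G+\tfrac12\big(\hat\eta_H-\hat\eta_H^2-\partial_\ell\hat\eta_H\big)\,.
\end{align}

Finally, consider the polarized correlators. They have $\Gamma\propto(\slashed{\bar n}\pm\slashed n)\gamma_5$ or $(\slashed{\bar n}\pm\slashed n)\gamma_\perp^\mu\gamma_5$, with an anticommuting $\gamma_5$. These matrices do not mix $P_+$ with $P_-$ either, so \eq{amp} applies. The LP amplitude is a Dirac scalar times $u$. After the sum over $X$, its interference with the NLP amplitude is an even Dirac matrix built from $n$ and $\bar n$ alone. Between projectors $P_+$ such a matrix is a multiple of unity. Thus ${\cal S}$ and $G$ do not depend on $\Gamma$. The unpolarized, helicity and transversity coefficients, for both $\gamma^t$ and $\gamma^z$, agree through order $1/N$ to all orders in $\alpha_s$.

\section{Threshold resummation at next-to-leading power}
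\label{sec:resum}

\subsection{Resummation formula}

Let $a_s(t)$ be the $d$-dimensional running coupling at the scale $\mu^2e^t$, with $a_s(0)=a_s$ and
\begin{align}\label{eq:run}
\frac{da_s}{dt}=-a_s(\eps+\bar\beta)\,,\quad\bar\beta=\beta_0a_s+\beta_1a_s^2+\ldots\,.
\end{align}
Here $\beta_0=11C_A/6-n_f/3$. The bare and renormalized coefficients are related by $C_N^\bare=Z_NC_N$, where
\begin{align}\label{eq:Z}
\ln Z_N=-\int_{-\infty}^0dt\ \gamma_N(a_s(t))=\int_0^{a_s}\frac{da}{a}\frac{\gamma_N(a)}{\eps+\bar\beta(a)}
\end{align}
is a series of pure poles. The function $\gamma_N=d\ln C_N/d\ln\mu^2$ is the twist-two anomalous dimension for spin $N+1$, plus the $N$-independent anomalous dimension of the nonlocal operator~\cite{Izubuchi:2018srq,Braun:2020ymy}. At LP it equals $A\ell$ plus a constant. The cusp anomalous dimension is $A=A^{(0)}a_s+A^{(1)}a_s^2+\ldots$, with
\begin{align}
A^{(0)}&=2C_F\,,\nn\\
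A^{(1)}&=2C_F\Big[C_A\Big(\frac{67}{18}-\zeta_2\Big)-\frac59n_f\Big]\,.
\end{align}
We write $A(t)$ for $A(a_s(t))$, and define $K=-\int_{-\infty}^0dt\,A(t)$.

At LP, \eq{Z} says that $\ln{\cal H}+\ln{\cal S}-K\ln(Qz_0)$ is finite up to poles that depend on neither $Q$ nor $z$. Differentiating with respect to each variable,
\begin{align}\label{eq:KG}
\hat\eta_H=K+\eta_H\,,\qquad\hat\eta_S=K+\eta_S\,,
\end{align}
with finite $\eta_H$ and $\eta_S$. Both satisfy $d\eta/d\ln\mu^2=A$. At $\mu=1/z_0$, the function $\eta_S=2C_Fa_s+\ldots$ is independent of $N$ (see App.~\ref{app:gluon}), and
\begin{align}\label{eq:etaH}
\eta_H=\partial_\ell\ln C_N^{\rm LP}=\bar\eta_H(a_s(2\ell))-\int_0^{2\ell}dt\,A(t)\,,
\end{align}
with $\bar\eta_H=2C_Fa_s+\ldots$. This is the LP resummation of Refs.~\cite{Gao:2021hxl,Ji:2023pba} in differential form.

In \eq{rbare} we now complete the square,
\begin{align}
\hat\eta_H\hat\eta_S-\tfrac12\hat\eta_H^2=-\tfrac12(\eta_H-\eta_S)^2+\tfrac12\hat\eta_S^2\,.
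\end{align}
This removes every product of a pole with a function of the hard scale. Define
\begin{align}
\cG^\bare=G+\tfrac12\hat\eta_S^2\,.
\end{align}
The difference $r^\bare-r$ is the $1/N$ term of $\ln Z_N$. It follows that
\begin{align}\label{eq:r}
r=-\tfrac12(\eta_H-\eta_S)^2+\tfrac12(\eta_H-\partial_\ell\eta_H)+\cG\,,
\end{align}
where $\cG$ is the finite part of $\cG^\bare$. The poles of $\cG^\bare$ are the $1/N$ term of $\ln Z_N$ minus $K/2$. They do not depend on $z_0$ at fixed $\ell$ and $\mu$.

The first two terms of \eq{r} are known from the LP resummation, so it remains to find $\cG$. We call a series \emph{admissible} if it has the form of \eq{form}, that is, if its $\hat a^n$ term is a polynomial in $e^{-\eps\ell}$ of degree at most $n-1$. The series $\cG^\bare$ is admissible, since $\hat\eta_S$ does not depend on $\ell$.

Suppose that an admissible series with coefficients $f_{n,c}$ is finite when expressed in $a_s=a_s(1/z_0)$. Substituting $\hat a=a_s+{\cal O}(a_s^2)$ changes neither the degree nor the top coefficient. The $a_s^n$ term is thus a polynomial of degree at most $n-1$ in
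\begin{align}
y=\frac{1-e^{-\eps\ell}}{\eps}=\ell+{\cal O}(\eps)\,.
\end{align}
Its coefficients are regular at $\eps=0$. Otherwise their most singular parts would form a nonzero polynomial in $\ell$ multiplying a pole. Hence the $a_s^n$ term tends to a polynomial of degree at most $n-1$, with leading term
\begin{align}\label{eq:lemma}
a_s^n\,\ell^{\,n-1}\lim_{\eps\to0}(-\eps)^{n-1}f_{n,n-1}(\eps)\,.
\end{align}

We first apply this observation to $F=\partial\cG^\bare/\partial\ln z_0^2$, taken at fixed $a_0$ and $\ell$. This series is admissible, and it is finite because the derivative removes the poles. Expanding the powers of $y$, every monomial $a_s^n\eps^m\ell^k$ in $F$ has $k\le n+m-1$. By \eq{run},
\begin{align}
\cG^\bare=\int_0^{a_s}\frac{da}{a}\,\frac{F(a)}{\eps}\sum_{i=0}^\infty\Big(-\frac{\bar\beta(a)}{\eps}\Big)^i\,.
\end{align}
A factor $\bar\beta/\eps$ does not decrease $n+m$. The monomials of $\cG^\bare$ therefore have $k\le n+m$, and those of its finite part have $k\le n$. By \eq{etaH}, the same bound holds for the other terms in \eq{r}. From now on we set $\mu=1/z_0$, and we have shown that
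\begin{align}\label{eq:bound}
r=\sum_{n=1}^\infty a_s^n\sum_{k=0}^{n}r_{n,k}\,\ell^k\,.
\end{align}
The $1/N$ term of $C_N$ itself contains $2n-1$ logarithms at $n$ loops. According to \eq{bound}, all of its double logarithms come from the factor $C_N^{\rm LP}$.

To determine the coefficients $r_{n,n}$ we need the $1/N$ term of the anomalous dimension. For spin $M$, with $\ell_M=\ln(Me^{\gamma_E})$, the non-singlet twist-two anomalous dimension is
\begin{align}\label{eq:recip}
A\ell_M-B_\delta+\frac{A}{M}\Big(\frac12-B_\delta+\bar\beta+A\ell_M\Big)+\ldots\,,
\end{align}
where $B_\delta=\frac32C_Fa_s+\ldots$ is the coefficient of $\delta(1-x)$ in the splitting function. Through three loops this is an explicit result~\cite{Moch:2004pa}. At higher orders it follows from the reciprocity relation of Refs.~\cite{Dokshitzer:2005bf,Basso:2006nk}. Setting $M=N+1$ turns the $1/2$ into $3/2$. Subtracting $K/2$, the poles of $\cG^\bare$ are
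\begin{align}\label{eq:poles}
-\int_{-\infty}^0dt\ A\,\big[1-B_\delta+\bar\beta+A\ell\big]\,,
\end{align}
with all couplings evaluated at $a_s(t)$.

We now construct an admissible series with the same poles,
\begin{align}\label{eq:W}
{\cal W}=-\int_{-\infty}^0\!dt\,A(t)\Big[1-B_\delta+\bar\beta+\int_0^\ell\! d\sigma\,A(t+\sigma)\Big]\,.
\end{align}
In terms of the bare coupling, $A(t)=\sum_{c\ge1}A_c\,\hat a^ce^{-c\eps t}$, where $A_c=A^{(0)}(\beta_0/\eps)^{c-1}$ up to less singular terms. The last term of ${\cal W}$ is then
\begin{align}\label{eq:Wbare}
-\sum_{m,c\ge1}\hat a^{m+c}\,\frac{A_mA_c}{(m+c)\,c\,\eps^2}\,\big(e^{-c\eps\ell}-1\big)\,,
\end{align}
and the other terms do not depend on $\ell$. So ${\cal W}$ is admissible.

To find its poles, define $U=\int_0^\sigma d\sigma'A(t+\sigma')$. As a function of $a=a_s(t)$ and $\sigma$, it is regular at $\eps=0$, and it satisfies $A(t+\sigma)-A(t)=\partial_tU$. The difference between \eq{W} and \eq{poles} is therefore
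\begin{align}\label{eq:Wfin}
{\cal W}_{\rm fin}=-\int_0^\ell d\sigma\int_0^{a_s}da\ A(a)\,\frac{\partial U(a,\sigma)}{\partial a}\,,
\end{align}
which is finite. Thus $\cG^\bare-{\cal W}$ is both admissible and finite, and we conclude that
\begin{align}\label{eq:Gsol}
\cG={\cal W}_{\rm fin}+\sum_{n=1}^\infty a_s^n\big(d_n\,\ell^{\,n-1}+\mbox{lower powers}\big)\,.
\end{align}
The constants $d_n$ are given by \eq{lemma}.

The highest logarithms require only $A^{(0)}$ and $\beta_0$. To this accuracy $U=(A^{(0)}/\beta_0)\ln(1+\beta_0a\sigma)$. With $\tau=\beta_0a_s\ell$,
\begin{align}
{\cal W}_{\rm fin}&=-\frac{(A^{(0)})^2}{\beta_0}\int_0^\ell d\sigma\left[a_s-\frac{\ln(1+\beta_0a_s\sigma)}{\beta_0\sigma}\right]\nn\\
&=-\frac{(A^{(0)})^2}{\beta_0^2}\big[\tau+{\rm Li}_2(-\tau)\big]\,,
\end{align}
and $\eta_H=-(A^{(0)}/\beta_0)\ln(1+2\tau)$. The terms $\eta_S$ and $\partial_\ell\eta_H$ in \eq{r} have fewer logarithms. The sum $r_{\rm LL}=\sum_nr_{n,n}(a_s\ell)^n$ is therefore
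\begin{align}\label{eq:LL}
r_{\rm LL}(\tau)=&-\frac{C_F}{\beta_0}\ln(1+2\tau)-\frac{2C_F^2}{\beta_0^2}\ln^2(1+2\tau)\nn\\
&-\frac{4C_F^2}{\beta_0^2}\big[\tau+{\rm Li}_2(-\tau)\big]\,.
\end{align}

The functions of $2\tau$ describe the running from $1/z_0$ to the hard scale $e^\ell/z_0$. The dilogarithm describes the running to the collinear scale $e^{\ell/2}/z_0$, which does not appear at LP. Both scales lie above $1/z_0$, and $r_{\rm LL}$ is analytic for ${\rm Re}\,\tau>-1/2$. The absence of a Landau pole at large $N$, found at LP in Ref.~\cite{Gao:2021hxl}, thus persists in \eq{LL}.

The constants $d_n$ involve only the top coefficients $g_{n,n-1}$, which have a single soft integral. That integral is the phase space of one real gluon, and App.~\ref{app:gluon} gives
\begin{align}\label{eq:top}
g_{n,n-1}=\frac{2C_F\,j_{n-1}}{n\eps}\,\frac{1-\eps}{1-(n+1)\eps}\,e^{-n\eps\gamma_E}\Gamma(1-n\eps)\,.
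\end{align}
Here $j_c$ is the $c$-loop collinear function for soft gluon emission, with
\begin{align}\label{eq:j1}
j_0=1\,,\quad j_1=-\frac{2C_F}{\eps}+\frac52(C_A-C_F)+{\cal O}(\eps)\,.
\end{align}
Therefore
\begin{align}
g_{1,0}&=\frac{2C_F}{\eps}+2C_F+\ldots\,,\nn\\
g_{2,1}&=-\frac{2C_F^2}{\eps^2}-\frac{C_F}{\eps}\Big(\frac{13}{2}C_F-\frac52C_A\Big)+\ldots\,.
\end{align}
The corresponding coefficients of ${\cal W}$ are exactly $2C_F/\eps$ and $-2C_F^2/\eps^2$. The agreement of the double poles is a check, since one comes from the collinear function and the other from the two-loop splitting function. Equation~(\ref{eq:lemma}) now gives
\begin{align}\label{eq:d12}
d_1=2C_F\,,\qquad d_2=\frac{13}{2}C_F^2-\frac52C_FC_A\,.
\end{align}

\subsection{The three highest towers}

Expanding Eqs.~(\ref{eq:etaH}) and (\ref{eq:Wfin}),
\begin{align}
\eta_H={}&a_sC_F(2-4\ell)+a_s^2\big[4C_F\beta_0\ell^2\nn\\
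&-(2A^{(1)}+4C_F\beta_0)\ell+\ldots\big]+\ldots\,,\\
{\cal W}_{\rm fin}={}&-a_s^2C_F^2\ell^2\nn\\
&+a_s^3\Big[\frac49C_F^2\beta_0\ell^3-C_FA^{(1)}\ell^2\Big]+\ldots\,.
\end{align}
Together with Eqs.~(\ref{eq:r}) and (\ref{eq:d12}), these give
\begin{align}
r_{1,1}&=-2C_F\,,\qquad r_{1,0}=5C_F\,,\label{eq:r1}\\
r_{2,2}&=2C_F\beta_0-9C_F^2\,,\\
r_{2,1}&=\frac{13}{2}C_F^2-\frac52C_FC_A-6C_F\beta_0-A^{(1)}\,,\label{eq:r2}\\
r_{3,3}&=\frac{148}{9}C_F^2\beta_0-\frac83C_F\beta_0^2\,.\label{eq:r3}
\end{align}
The exact one-loop term of $C_N$ for $\Gamma=\gamma^t$ is~\cite{Izubuchi:2018srq,Gao:2021hxl}
\begin{align}
a_sC_F\Big[\frac{5+2N}{(N+1)(N+2)}+2(1-H_N)H_N-2H_N^{(2)}\Big]\,,\nn
\end{align}
where the harmonic numbers are $H_N=\ell+1/(2N)+\ldots$ and $H_N^{(2)}=\zeta_2-1/N+\ldots$. Its $1/N$ term is $a_sC_F(5-2\ell)$, in agreement with \eq{r1}.

In the product $C_N^{\rm LP}\,r$, the coefficient $r_{n,k}$ contributes to the tower $a_s^m\ell^{2m-i}$ only if $2n-k\le i$. Because of the bound $k\le n$, the five coefficients in Eqs.~(\ref{eq:r1})--(\ref{eq:r3}) are the only ones with $2n-k\le3$. They determine the towers $i=1,2,3$ at every order in $\alpha_s$. This statement uses \eq{recip} only through three loops. For $C_N^{\rm LP}$ it uses only the NLL formula of Ref.~\cite{Gao:2021hxl}, obtained by integrating \eq{etaH} from the value $\ln C_N^{\rm LP}=-2\zeta_2C_Fa_s$ at $\ell=0$.

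For example, the coefficient of $a_s^2/N$ in $C_N$ is
\begin{align}\label{eq:two}
&4C_F^2\ell^3+(2C_F\beta_0-23C_F^2)\ell^2+\Big[\Big(\frac{33}{2}+4\zeta_2\Big)C_F^2\nn\\
&\quad-\frac52C_FC_A-6C_F\beta_0-A^{(1)}\Big]\ell+{\cal O}(1)\,,
\end{align}
and the coefficient of $a_s^3/N$ is
\begin{align}\label{eq:three}
&-4C_F^3\ell^5+\Big(36C_F^3-\frac{20}{3}C_F^2\beta_0\Big)\ell^4\nn\\
&+\Big[-(55+8\zeta_2)C_F^3+5C_F^2C_A+4C_FA^{(1)}\nn\\
&\qquad+\frac{388}{9}C_F^2\beta_0-\frac83C_F\beta_0^2\Big]\ell^3+{\cal O}(\ell^2)\,.
\end{align}

\subsection{Comparison with the Drell-Yan process}
\label{sec:DY}

The $q\bar q$ channel of the DY process provides a test of the method beyond one loop. In this subsection only, we also use the DY factorization formula of Ref.~\cite{Beneke:2019oqx}. It contains the same collinear function $j$ and only the LP hard coefficient.

Let $Q$ now be the mass of the lepton pair, and let $r_{\rm DY}$ be defined as in \eq{defr} from the spin-$N$ moment of the DY coefficient function. Applying the momentum shift of \eq{amp} to both beams sets the argument of the hard coefficient to $Q^2$, so it cancels in $r_{\rm DY}$. The series $\frac12r_{\rm DY}^\bare$ is then admissible with $z_0=e^\ell/Q$. By \eq{recip}, its poles differ from \eq{poles} only by the $\ell$-independent term $K/2$. For $n\ge2$, its top coefficient is \eq{top} without the factor $(1-\eps)/(1-(n+1)\eps)$, as shown in App.~\ref{app:gluon}.

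The limit in \eq{lemma} exists for $\cG^\bare-{\cal W}$. Comparing Eqs.~(\ref{eq:Wbare}) and (\ref{eq:top}), this fixes the leading pole of $j_c$ to be $-A^{(0)}\beta_0^{c-1}/(c\,\eps^c)$ for $c\ge1$. We can then apply \eq{lemma} to $\cG^\bare-\frac12r^\bare_{\rm DY}-\frac12K$, whose top coefficient is $2C_Fj_{n-1}[1+{\cal O}(\eps)]$. At $\mu=1/z_0$ and for orders $n\ge2$, the result is
\begin{align}\label{eq:DY}
\cG=\frac12r_{\rm DY}+\frac{4C_F^2}{\beta_0}\,a_s\ln(1+\tau)+{\cal O}(a_s^n\ell^{\,n-2})\,.
\end{align}

The fixed-order DY results are summarized in Refs.~\cite{Ajjath:2020ulr,Ajjath:2021lvg} by constants $\varphi_{q,n}^{(k)}$, defined in Eqs.~(3.5)--(3.7) and (3.12) of Ref.~\cite{Ajjath:2021lvg}. At this choice of scale, the coefficient of $a_s^n\ell^k$ in $\frac12r_{\rm DY}$ is $2^{-n}(-1)^k\varphi_{q,n}^{(k)}$ for $n=2,3$ and $k=n,n-1$. Equations~(\ref{eq:Gsol}), (\ref{eq:d12}) and (\ref{eq:DY}) therefore require
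\begin{align}
\varphi_{q,2}^{(2)}&=-4C_F^2\,,\qquad\varphi_{q,2}^{(1)}=10C_F(C_A-C_F)\,,\nn\\
\varphi_{q,3}^{(3)}&=-\frac{176}{27}C_F^2C_A+\frac{32}{27}C_F^2n_f\,.
\end{align}
These are the values extracted there from the NNLO and N$^3$LO cross sections. The last one tests the cubic term of the dilogarithm in \eq{LL}.

Conversely, the known constant $\varphi_{q,3}^{(2)}$ determines the next three-loop logarithm of the lattice coefficient. Using \eq{DY} in \eq{r}, with $\eta_H$ expanded to third order,
\begin{align}\label{eq:r32}
r_{3,2}={}&\frac18\varphi_{q,3}^{(2)}+2(\beta_0-4C_F)A^{(1)}+2C_F\beta_1\nn\\
&+12C_F\beta_0^2-18C_F^2\beta_0\,.
\end{align}
The fourth tower requires $r_{4,4}$, $r_{3,2}$ and $r_{2,0}$, together with the two-loop term of $\bar\eta_H$. The first two are given by Eqs.~(\ref{eq:LL}) and (\ref{eq:r32}). The last two are contained in the known NNLO coefficient.

\section{Application to lattice QCD calculations}
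\label{sec:app}

\subsection{Mellin moments}

For a fit of the moments one should keep the exact $N$ dependence of the known orders. For $N\ge1$ and $\mu=1/z_0$, define
\begin{align}
\ln C_N^{\rm res}=\ln C_N^{\rm LP}+\frac{r_{\rm LL}(\tau)+5C_Fa_s+r_{2,1}a_s^2\ell}{N}\,,
\end{align}
with $C_N^{\rm LP}$ from Refs.~\cite{Gao:2021hxl,Ji:2023pba}. The matched coefficient is
\begin{align}\label{eq:match}
\ln C_N^{\rm match}=\ln C_N^{\rm res}+\big[\ln C_N-\ln C_N^{\rm res}\big]_k\,,
\end{align}
where the bracket is expanded through order $a_s^k$. It is evolved to other scales with the full anomalous dimension $\gamma_N$.

Equation~(\ref{eq:match}) contains three NLP towers already for $k=1$. For general $k$, the first coefficient not fixed by \eq{LL} or by the matching is $r_{k+1,k}$. By \eq{bound}, at least $k+1$ towers are then correct, provided that $C_N^{\rm LP}$ is known to the same number of towers. In ratios of correlators at different hadron momenta, the operator normalization cancels as usual.

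The effective large-$x$ exponent of the PDF changes by the derivative of $\ln C_N$ with respect to $\ln N$~\cite{Gao:2021hxl}. The NLP contribution is $(\partial_\ell r-r)/N$. For the resummed function $r_{\rm LL}$ it falls like $\ln N/N$ at large $N$. This series therefore affects the exponent inferred from finite moments, but not its asymptotic value.

\subsection{Coordinate space}

Inverting the operation in \eq{mellin} gives the threshold part of the renormalized coordinate-space kernel,
\begin{align}\label{eq:coord}
e^{-i\lambda}\,C^{\rm LP}\left[1+\frac{\eta_H\eta_S-\frac12\eta_S^2+\cG}{-i\lambda}+\ldots\right]\,,
\end{align}
where now $\ell=\ln(-i\lambda e^{\gamma_E})$. The highest logarithms in the numerator are given by the second line of \eq{LL} alone. After evolution to a fixed $\mu$, the Fourier transform of \eq{coord} at fixed $p^z$ gives the threshold expansion of the quasi-PDF kernel.

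The transform at fixed $z$ gives the pseudo-PDF kernel ${\cal C}(w)$. At two loops and $\mu=1/z_0$, its logarithms at order $(1-w)^0$ are
\begin{align}\label{eq:wspace}
a_s^2\Big[-5C_F^2\ln^2(1-w)+\frac52C_F(C_A-C_F)\ln(1-w)\Big]\,.
\end{align}
The absence of terms proportional to $n_f$ agrees with the two-loop kernel of Ref.~\cite{Li:2020xml}. We have not compared the other color structures with that kernel, and \eq{wspace} is a prediction for them.

\section{Conclusion}
\label{sec:sum}

We have extended the threshold resummation of the non-singlet quark correlator used in lattice QCD to next-to-leading power. The subleading operators that could bring new hard coefficients either have vanishing matrix elements or affect only spinor components that do not contribute at this order. The hard scale therefore enters only through the LP Sudakov coefficient. The $1/N$ term of $\ln C_N$ is then single-logarithmic and independent of the quark polarization.

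We resummed its highest logarithms in \eq{LL} and obtained the three highest NLP towers of $C_N$ to all orders. These towers rest on the effective-theory expansion, the three-loop splitting function and the one-loop collinear function. Beyond three loops, \eq{LL} also uses the reciprocity relation.

We have not found a closed form for the terms $a_s^n\ell^{\,n-1}$ of $r$. They depend on multi-loop collinear functions, and \eq{DY} reduces them to the corresponding DY terms. A reanalysis of lattice data with \eq{match}, and the extension to the singlet sector, are left for future work.

\appendix

\section{Emission of one soft gluon}
\label{app:gluon}

Let the gluon have momentum $k$ and polarization vector $e$, and set $E=v\cdot k$ and $\omega=n\cdot k$. Up to an overall sign, the tree amplitude is
\begin{align}\label{eq:tree}
g_0T^a\Big[{\cal J}\cdot e^*+\frac{\slashed k\slashed e^*}{Q\omega}\Big]u\,,\qquad{\cal J}^\mu=\frac{v^\mu}{E}-\frac{n^\mu}{\omega}\,.
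\end{align}
We choose the gauge $n\cdot e=0$. Then ${\cal J}\cdot e=\bar n\cdot e/(2E)$, and $k\cdot e=0$ gives $k_\perp\cdot e_\perp=-\omega E\,{\cal J}\cdot e$.

Collinear loops depend on $p$, $\bar n$ and $\omega$, and polynomially on the other components of $k$. At relative order $\delta^2$ they can produce $\bar n\cdot e$, $k_\perp\cdot e_\perp$ or $[\slashed k_\perp,\slashed e_\perp]$. The first two are proportional to ${\cal J}\cdot e$. Without soft loops, the amplitude is therefore
\begin{align}\label{eq:onegluon}
\cM^{\rm cs}=g_0T^a\Big\{{\cal J}\cdot e^*\Big(1-\frac EQ\,j\Big)+\frac{j_\sigma}{2Q\omega}[\slashed k_\perp,\slashed e^*_\perp]\Big\}u\,,
\end{align}
where $j=\sum_{c\ge0}j_c\,a_0^c(Q\omega)^{-c\eps}$. Projecting \eq{tree} with $P_+$ gives $j_0=1$. The $j_\sigma$ term drops out of the interference with the eikonal term after the sum over gluon polarizations.

The function $j$ involves only the collinear sector, so it is the same as in the DY process. It equals the function $J_{1,1}$ of Ref.~\cite{Beneke:2019oqx} divided by its tree value. The one-loop result of that reference reads
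\begin{align}
j_1={}&-\frac{e^{\eps\gamma_E}\Gamma(1+\eps)\Gamma^2(1-\eps)}{2(1-\eps^2)\Gamma(2-2\eps)}\\
&\times\Big[C_F\Big(\frac4\eps-3-8\eps-\eps^2\Big)-C_A(5-8\eps-\eps^2)\Big]\,,\nn
\end{align}
which expands to \eq{j1}.

We write $\omega=2E\xi$ with $0<\xi<1$. Then $-{\cal J}^2=(1-\xi)/(\xi E^2)$, and the one-gluon contribution to the left-hand side of \eq{cs} is
\begin{align}\label{eq:int}
&\frac{2C_Fa_0e^{\eps\gamma_E}}{\Gamma(1-\eps)}\int_0^\infty\frac{dE}{E}(2E)^{-2\eps}e^{-zE}\nn\\
&\quad\times\int_0^1d\xi\ \xi^{-1-\eps}(1-\xi)^{1-\eps}\Big(1-\frac{2E}{Q}\,j\Big)\,.
\end{align}
The first term in the last bracket gives
\begin{align}
{\cal S}=1+\hat a\,C_F\,\frac{(1-\eps)\,e^{-\eps\gamma_E}\Gamma(1-\eps)}{\eps^2(1-2\eps)}+\ldots\,.
\end{align}
This agrees with Ref.~\cite{Ji:2023pba} and yields $\eta_S=2C_Fa_s+\ldots$ at $\mu=1/z_0$.

For the term with $j_c$, let $n=c+1$. The $E$ and $\xi$ integrals, including the factor $(2QE\xi)^{-c\eps}$, give respectively
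\begin{align}
&-\frac1\nu\,z_0^{2n\eps}(Qz_0)^{-c\eps}e^{-(n+1)\eps\gamma_E}\Gamma(1-(n+1)\eps)\,,\nn\\
&\frac{\Gamma(-n\eps)\Gamma(2-\eps)}{\Gamma(2-(n+1)\eps)}\,.
\end{align}
Multiplying them by $j_ca_0^c$ and the prefactor in \eq{int} gives \eq{top}.

In the DY process $v$ is replaced by $\bar n$ in the eikonal current, so that $-{\cal J}^2=1/(\xi(1-\xi)E^2)$. The collinear loops of each beam multiply this by $-2E(1-\xi)j/Q$, and the Mellin weight is $e^{-zE}$ with $z=2N/Q$. For each beam, the only change in the $j_c$ term of \eq{int} is $(1-\xi)^{1-\eps}\to(1-\xi)^{-\eps}$. This removes the factor $(1-\eps)/(1-(n+1)\eps)$ from \eq{top}, as used in Sec.~\ref{sec:DY}.

\end{document}
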